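\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the connectivity that forces an onion star immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$t$-onion star} has a center and $2t$ further vertices. Half of them
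receive two arcs from the center and send one back, and the others receive one
and send two back. Bo\.zyk, Defrain, Okrasa, and Pilipczuk proved that directed
flows can be uncrossed in digraphs that exclude an onion star as an immersion.
Their bounds are of tower type.

We obtain bounds of the optimal order. For an absolute constant $c$, we prove the
following.
\begin{itemize}[nosep]
\item If a digraph has $2t+1$ vertices with $(c+6)t$ arc-disjoint paths from each
of them to every other, then it contains an immersion of the $t$-onion star.
\item If a digraph without such an immersion has $2k+ct$ arc-disjoint paths from
$x$ to $y$, and as many from $y$ to $x$, then it has $k$ paths in each direction
that are all arc-disjoint. The coefficient of $k$ is best possible.
\end{itemize}
Both statements follow from a linkage theorem for arbitrary demands. We also get a
linear Erd\H{o}s--P\'osa bound for tripods.
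\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{immersion} of a digraph $H$ in a digraph $D$ places the vertices of $H$
at distinct vertices of $D$ and realizes the arcs of $H$ by arc-disjoint directed
paths between the corresponding vertices. For the undirected version of this
notion, Wollan~\cite{Wol15} described the graphs that exclude a fixed immersion
and proved that tree-cut width is dual to wall immersions. His starting point is
that $t+1$ vertices, any two of which are joined by $t^2$ edge-disjoint paths,
force an immersion of $K_t$.

A digraph behaves just as well when \emph{all} its vertices are highly connected.
Every $m$-arc-strong digraph has arc-disjoint paths for any $m$ prescribed ordered
pairs of vertices, see Shiloach~\cite{Shi79}, and so high arc-connectivity forces
immersions of complete digraphs, see DeVos, McDonald, Mohar, and
Scheide~\cite{DMMS12}. This breaks down when only some vertices are highly
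connected. Write $\mu_D(x,y)$ for the largest size of a family of arc-disjoint
paths from $x$ to $y$, and call $X\subseteq V(D)$ \emph{$k$-arc-connected} if
$\mu_D(x,y)\geq k$ for all distinct $x,y\in X$. However large $k$ is, a pair
$\{x,y\}$ can be $k$-arc-connected while every path from $x$ to $y$ shares an arc
with every path from $y$ to $x$.

Bo\.zyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP22} identified the obstruction
behind this. The \emph{$t$-onion star} has a \emph{center} $r$ and vertices
$y_1,\ldots,y_t,z_1,\ldots,z_t$. For each $i$ it has two arcs $ry_i$, one arc
$y_ir$, one arc $rz_i$, and two arcs $z_ir$.

\begin{theorem}[Bo\.zyk, Defrain, Okrasa, Pilipczuk~\cite{BDOP22}]\label{thm:old}
There are functions $f$ and $g$ such that in every digraph with no immersion of
the $t$-onion star,
\begin{enumerate}[nosep,label=(\roman*)]
\item no set of $2t+1$ vertices is $f(t)$-arc-connected; and
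\item every $g(t,k)$-arc-connected pair of vertices is joined by $2k$ arc-disjoint
paths, $k$ in each direction.
\end{enumerate}
\end{theorem}

Bria\'nski, Hatzel, Okrasa, and Pilipczuk~\cite{BHOP26} use part~(i) to bound the
bags in their grid theorem for directed immersions. The same
authors~\cite{BHOP24} used the main lemma of~\cite{BDOP22}, the Onion Harvesting
Lemma, to prove that tripods have the Erd\H{o}s--P\'osa property. The proof of
Theorem~\ref{thm:old} iterates Ramsey-type arguments. The resulting function $f$
is a tower of exponentials whose height is quadratic in $t$. The function $g$ is
exponential in $k$ and is a tower of height linear in $t$. We are not aware of
better bounds in the literature.

\paragraph*{Our contribution.}
We determine the order of growth of both functions. Throughout, $t$, $k$, and $q$
are positive integers, and
\[
\kappa=512064,\qquad c=29\kappa<1.5\cdot10^7 .
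\]

\begin{theorem}\label{thm:main}
Let $X$ be a $(c+6)t$-arc-connected set of $2t+1$ vertices in a digraph $D$. Then
every vertex of $X$ is the center of an immersion of the $t$-onion star in $D$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $\{x,y\}$ be a $(2k+ct)$-arc-connected pair of vertices in a digraph $D$. Then
$D$ contains an immersion of the $t$-onion star centered at $x$, or $2k$
arc-disjoint paths of which $k$ lead from $x$ to $y$ and $k$ from $y$ to $x$.
\end{theorem}

For $t\geq2$, Theorem~\ref{thm:old} requires $f(t)\geq 6t-8$ and
$g(t,k)\geq\max\{2k,3t\}$; see Section~\ref{sec:further}. Hence
Theorem~\ref{thm:main} is optimal up to a constant factor. In
Theorem~\ref{thm:two} the coefficient of $k$ is exact, and the additive term has
the right order. We do not determine the best value of $c$.

Both theorems are instances, with $q=1$, of the following linkage theorem. Given
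a digraph $H$ with $V(H)\subseteq V(D)$, a \emph{routing} of $H$ in $D$ assigns to
the arcs $uv$ of $H$ pairwise arc-disjoint paths of $D$ leading from $u$ to $v$.

\begin{theorem}\label{thm:link}
Let $D$ be a digraph and let $r\in X\subseteq V(D)$. Let $H$ be a digraph on $X$
with $m$ arcs in which some set of at most $q$ vertices meets every arc. If $X$ is
$(m+cqt)$-arc-connected in $D$, then $D$ contains a routing of $H$ or an immersion
of the $t$-onion star centered at $r$.
\end{theorem}

In particular, once an onion star is excluded, the linkage property of
$m$-arc-strong digraphs extends to arbitrary vertex sets, at an additive cost that
does not depend on $m$.

\begin{corollary}\label{cor:weak}
Suppose $D$ has no immersion of the $t$-onion star and $X\subseteq V(D)$ is
$\min\{m+2ct^2,\,2m+ct\}$-arc-connected. Then every digraph on $X$ with $m$ arcs
has a routing in $D$.
\end{corollary}

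Theorem~\ref{thm:link} rests on a description of the vertices that are not centers
of large onion stars.

\begin{theorem}\label{thm:structure}
Suppose $r\in V(D)$ is not the center of an immersion of the $t$-onion star. Then
there is a set $F$ of at most $5\kappa t$ arcs such that the strong component $D'$
of $D-F$ containing $r$ has one of the following properties:
\begin{itemize}[nosep]
\item fewer than $\kappa t$ vertices $v\neq r$ satisfy $\mu_{D'}(r,v)\geq2$;
\item fewer than $\kappa t$ vertices $v\neq r$ satisfy $\mu_{D'}(v,r)\geq2$.
\end{itemize}
\end{theorem}

Conversely, such a set $F$ rules out a $6\kappa t$-onion star centered at $r$. So
Theorem~\ref{thm:structure} is a min--max relation up to a constant factor. In
Section~\ref{sec:further} we also derive linear bounds for the Onion Harvesting
Lemma and for the theorem of~\cite{BHOP24} on tripods.

While the proof in~\cite{BDOP22} extracts onions one by one, we obtain them
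simultaneously from a stable matching. Uncrossing two path systems in this manner
is known from proofs of Pym's linkage theorem~\cite{Pym69}; see
Fleiner~\cite{Fle03} and Diestel and Thomassen~\cite{DT06}. The main difficulty is
that the onions produced in this way may pile up on a few vertices. To prevent
this we use a deferred acceptance procedure with capacities on vertices, in the
spirit of the matroid kernels of~\cite{Fle03}, followed by a rounding step.
Min--max theorems for linked sets, which we use in Lemma~\ref{lem:dual}, were
applied to tripods in a different way in~\cite{BHOP24}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Digraphs and cuts.}
Digraphs are finite and loopless, and may have parallel arcs. The arc set of $D$
is $A(D)$. A \emph{path} is directed, repeats no vertex, and may consist of a
single vertex. The subpath of $P$ from $u$ to $v$ is $P[u,v]$. Every walk contains
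a path with the same ends, so we often construct walks and tacitly shorten them to
paths. For $K\subseteq V(D)$, a \emph{$K$-segment} is a path with at least one arc
that has both ends, and no other vertex, in $K$.

The sets of arcs leaving and entering $S\subseteq V(D)$ are $\delta^+(S)$ and
$\delta^-(S)$. Their sizes are submodular functions of $S$.

\begin{theorem}[Menger~\cite{Men27}]\label{thm:menger}
For distinct vertices $a,b$ of $D$, the number $\mu_D(a,b)$ is the minimum of
$|\delta^+(S)|$ over the sets $S$ with $a\in S$ and $b\notin S$.
\end{theorem}

Adding a sink gives the following form. Let $r\in V(D)$ and let $b(v)\geq0$ be
integers for $v\neq r$. There are arc-disjoint paths from $r$, of which $b(v)$ end
at each $v$, if and only if $|\delta^-(S)|\geq\sum_{v\in S}b(v)$ for all
$S\subseteq V(D)\setminus\{r\}$. We also need a fractional consequence.

\begin{observation}\label{obs:flow}
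If $x\colon A(G)\to[0,1]$ is a flow of value $\phi$ from $a$ to $b$ in a digraph
$G$, and $Z\subseteq A(G)$, then $\mu_{G-Z}(a,b)\geq\phi-x(Z)$.
\end{observation}

Indeed, if $a\in S$ and $b\notin S$, then
$|\delta^+(S)\setminus Z|\geq x(\delta^+(S))-x(Z)\geq\phi-x(Z)$.

\paragraph{Onions.}
Fix a vertex $r$ of $D$, the \emph{root}. An \emph{out-onion} with \emph{tip}
$v\neq r$ consists of three arc-disjoint paths, two from $r$ to $v$ and one from
$v$ to $r$. An \emph{in-onion} has one path from $r$ to $v$ and two from $v$ to
$r$. Thus an immersion of the $t$-onion star centered at $r$ consists of $t$
out-onions and $t$ in-onions that are arc-disjoint and have distinct tips.

A set $Y\subseteq V(D)\setminus\{r\}$ is \emph{out-linked} if there are
\begin{itemize}[nosep]
\item a family $\cP$ of $2|Y|$ arc-disjoint paths from $r$, two ending at each
vertex of $Y$; and
\item a family $\cQ$ of $|Y|$ arc-disjoint paths to $r$, one starting at each
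vertex of $Y$.
\end{itemize}
The paths of $\cP$ may intersect those of $\cQ$ arbitrarily. A set is
\emph{in-linked} if it is out-linked after all arcs are reversed. Both properties
are inherited by subsets.

\paragraph{Stable matchings.}
We use the theorem of Gale and Shapley in the following form. Their deferred
acceptance proof is unaffected by parallel edges; see also~\cite{Fle03}.

\begin{theorem}[Gale, Shapley~\cite{GS62}]\label{thm:gs}
Let $G$ be a bipartite multigraph with a left and a right side, in which every
vertex has a linear preference order on its incident edges. Let $b\geq1$ be an
integer. Then there is $M\subseteq E(G)$ such that
\begin{itemize}[nosep]
\item every left vertex is incident with at most one edge of $M$, and every right
vertex with at most $b$; and
\item for every edge $e\notin M$, the left end of $e$ prefers an edge of $M$ to
$e$, or the right end of $e$ prefers $b$ edges of $M$ to $e$.
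\end{itemize}
\end{theorem}

We refer to the second property as \emph{stability}.

\paragraph{Rounding.}
The next lemma is a standard extreme point argument, of the kind used by Beck and
Fiala~\cite{BF81}.

\begin{lemma}\label{lem:round}
Let a finite set $I$ be partitioned into classes. Call $x\in\mathbb{R}^I$
\emph{admissible} if it is nonnegative and has sum at most $1$ on each class. If a
system of $d$ linear equations has an admissible solution, then it has an
admissible solution that is $\{0,1\}$-valued on all but at most $d$ classes.
\end{lemma}

\begin{proof}
Let $x$ be an extreme point of the polytope of admissible solutions. If $x$ is not
$\{0,1\}$-valued on a class, then its restriction to this class is not a vertex of
the simplex $\{z\geq0:\sum z_i\leq1\}$. So there is a nonzero vector supported on
the class along which $x$ can be moved slightly in both directions while staying
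admissible. Given $d+1$ such classes, some nontrivial combination of these vectors
would preserve all $d$ equations, contradicting extremality.
\end{proof}

Finally, we use the Chernoff bounds. If $\xi$ is binomial with mean $\lambda$ and
$0<\varepsilon\leq1$, then
$\Pr[\xi\leq(1-\varepsilon)\lambda]\leq e^{-\varepsilon^2\lambda/2}$ and
$\Pr[\xi\geq(1+\varepsilon)\lambda]\leq e^{-\varepsilon^2\lambda/3}$.

\section{Onion Untangling Lemma}\label{sec:untangle}

In this section and the next, $D$ is a digraph with root $r$. The following lemma
is the core of the paper.

\begin{lemma}[Onion Untangling Lemma]\label{lem:untangle}
Let $n\geq1$ be an integer. If $D$ has an out-linked set of size at least $84n$,
then it has $n$ arc-disjoint out-onions such that no vertex is the tip of more
than $24$ of them.
\end{lemma}

We work with a version of out-linked sets in which vertices may repeat. A
\emph{triple} with tip $v\neq r$ consists of two \emph{red} paths from $r$ to $v$
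and one \emph{blue} path from $v$ to $r$. A \emph{bunch} is a family of triples in
which all red paths are pairwise arc-disjoint and all blue paths are pairwise
arc-disjoint. An arc is red, or blue, if it lies on a path of that color. It is a
\emph{crossing} if it is both red and blue.

The proof has three steps. We first find a bunch in which few vertices carry many
paths of both colors. We then remove the crossings that leave these vertices.
Finally, a stable matching resolves the remaining crossings.

\begin{lemma}\label{lem:park}
Let $Y$ be out-linked. There are a bunch $\cB$ with $|\cB|\geq|Y|/7$ and a set
$W\subseteq V(D)\setminus\{r\}$ with $|W|\leq|\cB|/8$ such that
\begin{enumerate}[nosep,label=(\roman*)]
\item no vertex is the tip of more than $24$ triples of $\cB$; and
\item every vertex outside $W\cup\{r\}$ is the head of at most $24$ red arcs or
the tail of at most $24$ blue arcs.
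\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP$ and $\cQ$ witness that $Y$ is out-linked. Each $P\in\cP$ gets a
\emph{token}, which starts at $r$ and will move along $P$. A token may be
\emph{parked} at its current vertex $v$, and is then \emph{held} by one path of
$\cQ$ that contains $v$. Each path of $\cQ$ holds at most one token. Initially no
token is parked. A path $Q\in\cQ$ is \emph{open at $v$} if $v$ lies on $Q$, and
$Q$ either holds no token or holds a token parked strictly before $v$ on $Q$.

A token at $v$ \emph{tries to park} as follows. If $24$ tokens are parked at $v$,
or if no path is open at $v$, then nothing happens. Otherwise the token is parked
at $v$ and is held by some path $Q$ that was open at $v$. The token that $Q$ held
before, if there was one, is unparked and immediately tries to park again at the
vertex where it stands.

We repeat the following step as long as possible. Choose an unparked token that
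is not at the end of its path and advance it by one arc. If its new vertex has
already been visited by another token, then it tries to park.

Once a path $Q$ holds a token it always holds one, and each replacement is parked
strictly later on $Q$. As tokens only move forward, the procedure terminates. For
the same reason, a path that is open at $v$ at the end was open at $v$ at all
times.

Let $p$ be the final number of parked tokens, and let $W$ be the set of vertices
at which $24$ tokens are finally parked. Then $|W|\leq p/24$. For $P\in\cP$, let
$\ov P$ be the prefix traversed by its token. For $Q\in\cQ$, let $\ov Q$ be the
suffix starting at the token held by $Q$, and let $\ov Q=Q$ if $Q$ holds none.

\begin{claim}\label{cl:degree}
Every vertex $v\notin W\cup\{r\}$ lies on at most $24$ of the paths $\ov P$ or on
at most $24$ of the paths $\ov Q$.
\end{claim}

\begin{proof}[Proof of claim]
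If no path is open at $v$ at the end, then every $Q$ with $v$ on $\ov Q$ holds a
token parked at $v$. There are fewer than $24$ such paths.

Otherwise some path was open at $v$ throughout. Then every token unparked at $v$
was at once parked there again, so no token that was ever parked at $v$ has left.
Since $v\notin W$, at no time were $24$ tokens parked at $v$. Hence every attempt
to park at $v$ succeeded, and all tokens that visited $v$, except the first, are
parked at $v$. Thus at most $24$ tokens visited $v$.
\end{proof}

We construct two bunches satisfying~(i), whose red arcs lie on the paths $\ov P$
and whose blue arcs lie on the paths $\ov Q$. By Claim~\ref{cl:degree}, both
satisfy~(ii).

For all but at most $2p$ vertices $y\in Y$, the two paths of $\cP$ ending at $y$
have unparked tokens and the path of $\cQ$ starting at $y$ holds no token. These
three paths have not been trimmed, and they form a triple. This gives the first
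bunch, of size at least $|Y|-2p$.

For the second bunch, define an undirected multigraph on $\cP$ with one edge for
each parked token. If the token of $P$ is parked at $v$, its edge joins $P$ to the
path whose token visited $v$ first. That path differs from $P$, and at least $p$
vertices of the multigraph are not isolated. Take an inclusion-wise minimal set of
edges covering all non-isolated vertices. It is a vertex-disjoint union of stars.

Consider one star, with center $P_0$ and leaves $P_1,\ldots,P_j$. Let the edge
$P_0P_i$ come from a token parked at $v_i$ and held by $Q_i$. Then $v_i$ lies on
both $\ov P_0$ and $\ov P_i$. Number the leaves so that $v_1,\ldots,v_j$ occur in
this order on $P_0$, possibly with repetitions. For each odd $i\leq j$ form a
triple with tip $v_i$ as follows. Its blue path is $\ov Q_i$. One red path is
$P_i[r,v_i]$, and the other is
\[
P_0[r,v_1]\ \text{ if $i=1$},\qquad\qquad
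P_{i-1}[r,v_{i-1}]\,P_0[v_{i-1},v_i]\ \text{ if $i\geq3$}.
\]
The red paths obtained from all the stars are pairwise arc-disjoint. Different
triples correspond to different parked tokens, so the blue paths are arc-disjoint
and~(i) holds. A star on $j+1$ vertices yields $\lceil j/2\rceil\geq(j+1)/3$
triples. Hence the second bunch has size at least $p/3$.

Let $\cB$ be the larger of the two bunches. Then $p\leq3|\cB|$, so
$|Y|\leq|\cB|+2p\leq7|\cB|$ and $|W|\leq p/24\leq|\cB|/8$.
\end{proof}

In the second step, each crossing that leaves $W$ is given to only one color. This
costs about half of the triples, regardless of how many vertices of $W$ each path
visits.

\begin{lemma}\label{lem:halve}
Let $\cB$ be a bunch of size $N$ and let $W\subseteq V(D)\setminus\{r\}$. There is
a bunch $\cB'$ of size at least $N/2-2|W|-1$ in which no crossing has its tail in
$W$. Moreover, its red arcs are red in $\cB$, its blue arcs are blue in $\cB$, and
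its multiset of tips is contained in that of $\cB$.
\end{lemma}

\begin{proof}
Put $K=W\cup\{r\}$. The \emph{core} of a triple consists of the suffixes of its
two red paths that start at their last vertices in $K$, and the prefix of its blue
path that ends at its first vertex in $K$. If the tip is in $W$, these three paths
have no arcs. The rest of the triple splits into red and blue $K$-segments. We
call all these cores and colored segments \emph{pieces}.

Two pieces are \emph{in conflict} if some crossing with tail in $W$ occurs as a
red arc in one and as a blue arc in the other. The blue path of a core has no arc
with tail in $W$. So such a crossing is the first arc of a blue segment, and it is
also the first arc of a red segment or of a red path of a core. Consequently each
segment is in conflict with at most one piece, and cores are in conflict only with
segments. Every component $C$ of the conflict graph is therefore a star, possibly
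a single piece, with at most one core. We choose a center of $C$, taking the core
if there is one. Given $z_C\in[0,1]$, we assign weight $z_C$ to the center and
weight $1-z_C$ to the other pieces of $C$.

Define digraphs $G_1$ and $G_2$ on $K\cup\{\omega\}$, where $\omega$ is a new
vertex. Each red segment gives an arc of $G_1$ with the same ends, and each blue
segment gives such an arc of $G_2$. Each core gives two arcs of $G_1$, from the
starts of its red paths to $\omega$, and one arc of $G_2$, from $\omega$ to the
end of its blue path. Arcs inherit the weights of their pieces. Consider the
following $2|W|+1$ linear equations in the variables $z_C$:
\begin{itemize}[nosep]
\item in both $G_1$ and $G_2$, the weights obey flow conservation at each vertex
of $W$;
\item the total weight of the cores is $N/2$.
\end{itemize}
They hold when all $z_C$ equal $1/2$. By Lemma~\ref{lem:round} with singleton
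classes, they have a solution in $[0,1]$ in which at most $2|W|+1$ variables are
fractional. This solution gives a flow of value $N$ from $r$ to $\omega$ in $G_1$,
and a flow of value $N/2$ from $\omega$ to $r$ in $G_2$.

If $z_C=1$, keep the center of $C$ and discard its other pieces. If $z_C<1$,
discard the center and keep the other pieces. No two kept pieces are in conflict.
Let $\alpha$, $\beta$, and $\gamma$ be the total weights of the discarded red
segments, blue segments, and cores. Only fractional variables contribute to these,
each at most $1$ in total, so $\alpha+\beta+\gamma\leq2|W|+1$.

Kept cores have weight $1$, so there are exactly $N/2-\gamma$ of them. By
Observation~\ref{obs:flow}, the kept arcs of $G_1$ contain at least
$N-2\gamma-\alpha$ arc-disjoint paths from $r$ to $\omega$. These use all but at
most $\alpha$ of the kept arcs entering $\omega$. Likewise, the kept arcs of $G_2$
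contain arc-disjoint paths from $\omega$ to $r$ that use all but at most $\beta$
of the kept arcs leaving $\omega$. So at least $N/2-\gamma-\alpha-\beta$ cores
have all three of their arcs used. For each of these cores, the three paths
through its arcs expand to a triple in $D$ with the tip of the core. These triples
form $\cB'$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\cB$ be a bunch of size $N$. There are at least $N/3$ arc-disjoint
out-onions, associated with distinct triples of $\cB$, such that each of them,
with tip $v$ say, satisfies the following:
\begin{enumerate}[nosep,label=(\roman*)]
\item $v$ is the tail of a crossing or the tip of the associated triple;
\item the onion contains a red arc with head $v$ and a blue arc with tail $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite multigraph with the red paths on the left and the blue paths on
the right. Each crossing is an edge between the two paths that contain it, and its
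\emph{location} is its tail. In addition, each red path is joined to the blue path
of its own triple by a \emph{terminal} edge, whose location is the tip. A red path
prefers crossings that come earlier on it, and a blue path prefers crossings that
come later on it. All paths rank terminal edges last, in any order. Let $M$ be
given by Theorem~\ref{thm:gs} with $b=2$.

Call a blue path \emph{full} if it is incident with two edges of $M$, and let $s$
be the number of full paths. If a blue path is not full, then each of its terminal
edges is in $M$, or by stability has a red end incident with $M$. Either way, both
red paths of its triple are incident with $M$. Hence $2(N-s)\leq|M|\leq N+s$, that
is, $s\geq N/3$.

For a red path $P$ incident with $M$, let $\ov P$ be its prefix ending at the
location of its edge of $M$. For a full path $Q$, let $\ov Q$ be its suffix
starting at the location of its less preferred edge of $M$. Suppose that $\ov P$
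and $\ov Q$ share an arc $e$. Then $P$ strictly prefers $e$ to its edge of $M$, so
$e\notin M$. Also $Q$ prefers $e$ to one of its two edges of $M$. This contradicts
stability. Thus all the paths $\ov P$ and $\ov Q$ are pairwise arc-disjoint.

Let $Q$ be full. Let its edges of $M$ join it to $P_1$ and $P_2$ at locations
$v_1$ and $v_2$, where the second edge is the preferred one. Then $P_1\neq P_2$,
the vertex $v_1$ is not later than $v_2$ on $Q$, and $v_2\neq r$ because $v_2$ is
the tail of an arc of $Q$. So
\[
\ov P_1\,Q[v_1,v_2],\qquad \ov P_2,\qquad Q[v_2,r]
\]
give an out-onion with tip $v_2$, which we associate with the triple of $Q$. These
$s$ onions are arc-disjoint. Property~(i) holds since $v_2$ is the location of an
edge at $Q$, and~(ii) is witnessed by $\ov P_2$ and $Q[v_2,r]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:untangle}]
Lemma~\ref{lem:park} gives a bunch of size $N\geq12n$ and a set $W$ with
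$|W|\leq N/8$. Lemma~\ref{lem:halve} turns it into a bunch $\cB'$ of size at least
$N/4-1\geq3n-1$ in which no crossing has its tail in $W$. This bunch still has
properties~(i) and~(ii) of Lemma~\ref{lem:park}. Applying Lemma~\ref{lem:stable}
to $\cB'$, we get at least $\lceil(3n-1)/3\rceil=n$ arc-disjoint out-onions.

An onion with tip $v\in W$ is associated with a triple with tip $v$, so there are
at most $24$ such onions. An onion with tip $v\notin W$ uses a red arc entering
$v$ and a blue arc leaving $v$, so again there are at most $24$ of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

An onion star needs onions of both kinds. To combine them we use the following
variant of Pym's linkage theorem.

\begin{lemma}\label{lem:reroute}
Let $\cH$ be a family of arc-disjoint strongly connected subdigraphs of $D$, each
containing $r$, and let $\cQ$ be a family of arc-disjoint paths ending at $r$. The
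paths of $\cQ$ can be replaced by arc-disjoint paths with the same ends whose
union shares arcs with at most $|\cQ|$ members of $\cH$. The same holds for paths
starting at $r$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph with sides $\cQ$ and $\cH$, in which every arc common
to $Q\in\cQ$ and $H\in\cH$ is an edge between them. A path prefers its earlier
arcs. A member $H$ prefers arcs whose head has smaller distance to $r$ in $H$,
with ties broken arbitrarily. Let $M$ be given by Theorem~\ref{thm:gs} with $b=1$.

Unmatched paths are retained entirely. If $e\in M$ joins $Q$ to $H$, we retain $Q$
up to and including $e$, and append a shortest path in $H$ from the head of $e$ to
$r$. Note that $H$ strictly prefers all appended arcs to $e$.

Let $e'$ be a retained arc that belongs to some $H\in\cH$. By stability, either
$e'\in M$, or $H$ is matched by an edge that it prefers to $e'$. In both cases $H$
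is matched and $e'$ is not an appended arc. Appended paths lie in distinct members
of $\cH$. So the new walks are arc-disjoint, and they avoid the arcs of all
unmatched members. The last assertion follows by reversing all arcs.
\end{proof}

\begin{corollary}\label{cor:both}
If $D$ has an out-linked set and an in-linked set, each of size at least
$\kappa t$, then $r$ is the center of an immersion of the $t$-onion star.
\end{corollary}

\begin{proof}
Since $\kappa=84\cdot6096$, Lemma~\ref{lem:untangle} gives a family $\cH$ of
$6096t$ arc-disjoint out-onions in which each tip occurs at most $24$ times. Let
$Z$ be an in-linked set of size exactly $84\cdot24t=2016t$. Apply
Lemma~\ref{lem:reroute} separately to the two families of paths that witness this.
They have $6048t$ paths in total, so at least $48t$ onions of $\cH$ are
arc-disjoint from both new families. These onions have at least $2t$ distinct
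tips, and $Z$ remains in-linked when their arcs are deleted.

Apply Lemma~\ref{lem:untangle} to the reverse of the remaining digraph. We get
$24t$ arc-disjoint in-onions, among which we choose $t$ with distinct tips. From
the deleted out-onions we then choose $t$ whose tips differ from these and from
each other.
\end{proof}

It remains to find a small set of arcs that explains why an out-linked set cannot
be extended.

\begin{lemma}\label{lem:dual}
Let $Y$ be an inclusion-wise maximal out-linked set. There is $F\subseteq A(D)$
with $|F|\leq5|Y|$ such that every vertex $v\notin Y\cup\{r\}$ satisfies
$\mu_{D-F}(r,v)\leq1$ or $\mu_{D-F}(v,r)=0$.
\end{lemma}

\begin{proof}
For $S\subseteq V(D)\setminus\{r\}$ put
\[
\sigma(S)=|\delta^-(S)|-2|S\cap Y|,\qquad \tau(S)=|\delta^+(S)|-|S\cap Y| .
\]
These functions are submodular and vanish on the empty set. By Menger's theorem,
$Y$ being out-linked is equivalent to both being nonnegative. Hence the zero sets
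of each function are closed under union. Let $S_0$ be the largest set with
$\sigma(S_0)=0$, and $B$ the largest set with $\tau(B)=0$. Let $S_1,\ldots,S_p$ be
the inclusion-wise maximal sets on which $\sigma\leq1$. If $v\notin Y\cup\{r\}$,
then $Y\cup\{v\}$ is not out-linked, and so $v\in B\cup S_1\cup\dots\cup S_p$.

Submodularity gives $\sigma(S_i\cup S_0)\leq1$, so $S_0\subseteq S_i$ for all $i$.
For distinct $i,j\geq1$ we have $\sigma(S_i\cup S_j)\geq2$, hence
$\sigma(S_i\cap S_j)=0$ and $S_i\cap S_j=S_0$. Thus the sets
$T_i=S_i\setminus S_0$ are disjoint. Let $E_i$ be the set of arcs of
$\delta^-(S_i)$ with head in $T_i$, and let $b_i$ be the number of arcs from $T_i$
to $S_0$. From $|\delta^-(S_i)|=|\delta^-(S_0)|-b_i+|E_i|$ and $\sigma(S_0)=0$ we
obtain
\[
|E_i|=\sigma(S_i)+b_i+2|T_i\cap Y|\leq1+b_i+2|T_i\cap Y| .
\]
Moreover,
\[
\sum_{i=1}^p\bigl(b_i+2|T_i\cap Y|\bigr)\leq|\delta^-(S_0)|+2|Y\setminus S_0|=2|Y| .
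\]
Let $F$ consist of $\delta^+(B)$, of $\delta^-(S_0)$, and of all but one arc of
each nonempty $E_i$. Then $|F|\leq|Y|+2|Y|+2|Y|$. In $D-F$ no arc leaves $B$, and
at most one arc enters each $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The statement is invariant under reversing all arcs. So by
Corollary~\ref{cor:both} we may assume that all out-linked sets have fewer than
$\kappa t$ vertices. Apply Lemma~\ref{lem:dual} to a maximal out-linked set $Y$.
Every vertex $v\neq r$ of $D'$ can reach $r$ in $D-F$, so if $\mu_{D'}(r,v)\geq2$,
then $v\in Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove Theorem~\ref{thm:link} first and then deduce the other statements. In the
next two lemmas, $D'$ is a strongly connected digraph with root $r$, and
\[
K=\{r\}\cup\{v\neq r:\mu_{D'}(r,v)\geq2\}.
\]
We write $E$ for the set of arcs of $D'$ with tail in $K$. The first lemma shows
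that paths between vertices of $K$ compete only for the arcs of $E$.

\begin{lemma}\label{lem:gate}
There is a map $\pi\colon A(D')\to E$ that fixes every arc of $E$ and satisfies
$\pi(e)=\pi(e')$ whenever $e$ enters and $e'$ leaves the same vertex outside $K$.
\end{lemma}

\begin{proof}
Every nonempty set $S\subseteq V(D')\setminus\{r\}$ has $|\delta^-(S)|\geq1$. Call
it \emph{thin} if equality holds. By Menger's theorem, the union of the thin sets
is $V(D')\setminus K$. Two intersecting thin sets have a thin union, by
submodularity. So do two disjoint thin sets, if the arc entering one of them has
its tail in the other. Hence the maximal thin sets partition $V(D')\setminus K$,
and the arc entering each of them belongs to $E$. For an arc $e$ with tail in a
maximal thin set $S$, let $\pi(e)$ be the arc entering $S$. For $e\in E$, let
$\pi(e)=e$. Then $\pi$ is constant on the arcs with head or tail in $S$.
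\end{proof}

In particular, $\pi$ maps every arc of a $K$-segment to the first arc of that
segment. So $K$-segments with different first arcs are arc-disjoint.

\begin{lemma}\label{lem:route}
Let $r\in X\subseteq V(D')$, and let $H$ be a digraph on $X$ with $m\geq1$ arcs in
which some set of at most $q$ vertices meets every arc. If $X$ is
$(m+24q|K|)$-arc-connected in $D'$, then $H$ has a routing in $D'$.
\end{lemma}

\begin{proof}
Put $n=|K|$, $\ell=2qn$, and $h=m+12\ell$. The set $X$ is $h$-arc-connected, so
$X\subseteq K$ and $n\geq2$. We set aside two reserves, route all but $\ell$ arcs
of $H$ without them, and use the reserves for the rest.

\begin{claim}\label{cl:reserve}
There are arc-disjoint spanning subdigraphs $D_0,D_1,D_2$ of $D'$ such that $X$ is
$m$-arc-connected in $D_0$ and $\ell$-arc-connected in each of $D_1$ and $D_2$.
\end{claim}

\begin{proof}[Proof of claim]
Call $U\subseteq K$ \emph{separating} if it contains some but not all vertices of
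$X$. For such $U$, every path from $X\cap U$ to $X\setminus U$ contains a
$K$-segment from $U$ to $K\setminus U$. So we can fix a set $E_U\subseteq E$ of
$h$ arcs, each of which is the first arc of such a segment.

Put each arc of $E$ independently into $R_1$ or into $R_2$, with probability
$3\ell/h\leq1/4$ each, and otherwise into $R_0$. By the Chernoff bounds, for each
separating $U$ and $i\in\{1,2\}$,
\[
\Pr\bigl[|E_U\cap R_i|\leq\ell\bigr]\leq e^{-2\ell/3},\qquad
\Pr\bigl[|E_U\setminus R_0|\geq12\ell\bigr]\leq e^{-2\ell}.
\]
The probability that any of these events occurs is at most
$3\cdot2^ne^{-2\ell/3}\leq3(2e^{-4/3})^n<1$. We may thus assume that
$|E_U\cap R_0|\geq m$ and $|E_U\cap R_1|,|E_U\cap R_2|\geq\ell$ for every
separating $U$.

Let $D_i$ have arc set $\pi^{-1}(R_i)$. Suppose $S\subseteq V(D')$ contains some
but not all vertices of $X$, and let $U=S\cap K$. The arcs of $E_U\cap R_i$ start
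arc-disjoint segments of $D_i$ from $U$ to $K\setminus U$, and each of these
segments contains an arc leaving $S$. The claim follows by Menger's theorem.
\end{proof}

\begin{claim}\label{cl:most}
After at most $\ell$ of its arcs are deleted, $H$ has a routing in $D_0$.
\end{claim}

\begin{proof}[Proof of claim]
Partition $A(H)$ into at most $2q$ groups $H_j$, so that the arcs of each group
have a common tail or a common head. For every arc $uv$ of $H$, choose $m$
arc-disjoint paths from $u$ to $v$ in $D_0$ and give each of them weight $1/m$.
These paths are concatenations of $K$-segments. For a $K$-segment $P$ of $D_0$,
let $x(j,P)$ be the total weight of the paths chosen for $H_j$ that contain $P$.

Divide the pairs $(j,P)$ into classes according to the first arc of $P$. Each arc
of $H$ contributes at most $1/m$ to each class, so $x$ is admissible in the sense
of Lemma~\ref{lem:round}. Let $G$ be the digraph on $K$ that has, for each
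$K$-segment of $D_0$, one arc with the same ends. We view $x(j,\cdot)$ as a
weighting of $A(G)$. Prescribing its net outflow at each vertex of $K$, for each
$j$, amounts to at most $2qn=\ell$ linear equations. So there is an admissible
$x'$ with the same net outflows as $x$ that is $\{0,1\}$-valued on all but at most
$\ell$ classes.

Give the segment $P$ to the group $H_j$ if $x'(j,P)=1$. This happens for at most
one pair in each class. Hence no segment is given twice, and the given segments
are pairwise arc-disjoint. Let $\varepsilon_j$ be the sum of $x'(j,P)$ over the
segments $P$ not given to $H_j$. Then $\sum_j\varepsilon_j\leq\ell$.

Suppose that the arcs of $H_j$ have a common tail $u$; the other case is
symmetric. Add to $G$ a vertex $\omega$ and, for each arc $uv\in H_j$, an arc
$v\omega$ of weight $1$. Together with $x'(j,\cdot)$ this is a flow of value
$|H_j|$ from $u$ to $\omega$. By Observation~\ref{obs:flow}, at least
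$|H_j|-\varepsilon_j$ arcs of $H_j$ can be routed simultaneously along the
segments given to $H_j$. Summing over $j$ proves the claim.
\end{proof}

Let $u_1v_1,\ldots,u_sv_s$, with $s\leq\ell$, be the arcs deleted in
Claim~\ref{cl:most}. In $D_1$, every set that avoids $r$ and contains some $u_i$
is left by at least $\ell$ arcs. So $D_1$ has arc-disjoint paths from
$u_1,\ldots,u_s$ to $r$, where the path is trivial if $u_i=r$. Similarly, $D_2$
has arc-disjoint paths from $r$ to $v_1,\ldots,v_s$. Their concatenations complete
the routing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Assume that $m\geq1$ and that $r$ is not the center of an immersion of the
$t$-onion star. Take $F$ and $D'$ from Theorem~\ref{thm:structure}. Reversing the
arcs of both $D$ and $H$ if necessary, we may assume that the first property
holds, so $|K|\leq\kappa t$. Since $c=29\kappa$ and $|F|\leq5\kappa t$, the set
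$X$ is $(m+24\kappa qt)$-arc-connected in $D-F$. Hence $X$, and all paths of $D-F$
between its vertices, lie in $D'$. Lemma~\ref{lem:route} gives the routing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Theorem~\ref{thm:link} with $r=x$ and $q=1$ to the digraph $H$ that has $k$
arcs $xy$ and $k$ arcs $yx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\in X$, and let $H$ be a $t$-onion star on $X$ with center $r$. It has $6t$
arcs, all incident with $r$, so Theorem~\ref{thm:link} applies with $q=1$. Each of
its two outcomes is an immersion of the $t$-onion star centered at $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
If $X$ is $(m+2ct^2)$-arc-connected, then $|X|\leq2t$ by Theorem~\ref{thm:main},
and Theorem~\ref{thm:link} applies with $q=2t$. If $X$ is
$(2m+ct)$-arc-connected, fix $r\in X$ and replace each arc $uv$ not incident with
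$r$ by arcs $ur$ and $rv$. Then apply Theorem~\ref{thm:link} with $q=1$ and
concatenate the paths.
\end{proof}

\section{Lower bounds and further consequences}\label{sec:further}

\begin{observation}\label{obs:lower}
For $t\geq2$, any functions $f$ and $g$ as in Theorem~\ref{thm:old} satisfy
$f(t)\geq6t-8$ and $g(t,k)\geq\max\{2k,3t\}$.
\end{observation}

\begin{proof}
Take a set $X$ of at least $2t+1$ vertices and four further vertices
$u_1,v_1,u_2,v_2$. Add $3t-4$ arcs $u_1v_1$ and $3t-5$ arcs $u_2v_2$, called
\emph{middle} arcs. For every $x\in X$ and $i\in\{1,2\}$, add $3t$ arcs $xu_i$ and
$3t$ arcs $v_ix$. Then $X$ is $(6t-9)$-arc-connected. The center of a $t$-onion
star has indegree and outdegree $3t$, so an immersion must place it in $X$. An
onion with tip in $X$ then uses at least three middle arcs. At most four onions
have other tips, and each of them uses at least one. This requires at least $6t-8$
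middle arcs, but there are only $6t-9$.

Next, take vertices $x,y,u,v$ and $2k-1$ copies of each of the arcs
$xu,yu,uv,vx,vy$. This digraph has too few vertices for a $t$-onion star, and
$\{x,y\}$ is $(2k-1)$-arc-connected. Every path between $x$ and $y$ uses an arc
$uv$, so $g(t,k)\geq2k$.

The last example is a crossing grid of the kind given in~\cite{BDOP22}. Take a
$(3t-1)\times(3t-1)$ grid with rows directed to the right and columns directed
downwards. Add an arc from $x$ to the start of each row and from its end to $y$,
and an arc from $y$ to the start of each column and from its end to $x$. Replace
each grid vertex by an arc whose tail takes over the incoming arcs and whose head
takes over the outgoing ones. The pair $\{x,y\}$ is $(3t-1)$-arc-connected, and
there is no immersion of the $t$-onion star because all outdegrees are below $3t$.
A path from $x$ to $y$ crosses the grid from left to right, and a path from $y$ to
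$x$ crosses it from top to bottom. By planarity they share a grid vertex, and
hence an arc. So $g(t,k)\geq3t$.
\end{proof}

We now give the linear version of the Onion Harvesting Lemma of~\cite{BDOP22}.

\begin{corollary}\label{cor:harvest}
Let $\cP$ be a family of arc-disjoint paths starting at $r$, and $\cQ$ a family of
arc-disjoint paths ending at $r$, such that every path of $\cP$ shares an arc with
every path of $\cQ$. If $|\cP|,|\cQ|>6\kappa t$, then $r$ is the center of an
immersion of the $t$-onion star.
\end{corollary}

\begin{proof}
Suppose not, and take $F$ and $D'$ from Theorem~\ref{thm:structure}. By symmetry
we may assume the first property. Let $K$ and $\pi$ be as in Lemma~\ref{lem:gate},
so $|K|\leq\kappa t$. Fix $Q\in\cQ$ avoiding $F$. More than $\kappa t$ paths
$P\in\cP$ avoid $F$; for each of them choose an arc $e_P$ shared with $Q$. The
prefix of $P$ ending with $e_P$ and the suffix of $Q$ starting with $e_P$ lie in
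$D'$. Since $P$ starts in $K$, it contains $\pi(e_P)$, so the arcs $\pi(e_P)$ are
distinct. But along the longest suffix of $Q$ contained in $D'$, the value of
$\pi$ changes only at vertices of $K\setminus\{r\}$. So $\pi$ takes at most
$|K|\leq\kappa t$ values there, a contradiction.
\end{proof}

Let $S$ and $T$ be sets of vertices in a digraph $G$. Following~\cite{BHOP24}, a
\emph{tripod} consists of two paths from distinct vertices of $S$ to a vertex $w$
and a path from $w$ to $T$, where the three paths are vertex-disjoint apart from
$w$ and may be trivial. The Erd\H{o}s--P\'osa bound for tripods in~\cite{BHOP24}
inherits the tower-type growth of the Onion Harvesting Lemma. It can be made
linear.

\begin{corollary}\label{cor:tripod}
Either $G$ contains $k$ vertex-disjoint tripods, or some set of fewer than $504k$
vertices meets every tripod.
\end{corollary}

\begin{proof}
We use the translation between tripods and onions from~\cite{BHOP24}. Let $D$ have
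a root $r$ and the following arcs: $v^-v^+$ for $v\in V(G)$, $u^+v^-$ for
$uv\in A(G)$, $rv^-$ for $v\in S$, and $v^+r$ for $v\in T$. The tip of an
out-onion has indegree at least $2$, so it has the form $w^-$. An out-onion that
visits $v^-$ or $v^+$ uses the arc $v^-v^+$. Hence out-onions of $D$ correspond to
tripods of $G$, and arc-disjoint out-onions correspond to vertex-disjoint tripods.

Let $Y$ be a maximal out-linked set. If $|Y|\geq84k$, we are done by
Lemma~\ref{lem:untangle}. Otherwise take $F$ from Lemma~\ref{lem:dual}. Every
out-onion has its tip in $Y$ or uses an arc of $F$. Take the vertices of $Y$ and,
for each arc of $F$, one end other than $r$. The corresponding vertices of $G$
meet every tripod, and there are at most $6|Y|<504k$ of them.
\end{proof}

Two questions remain open. The constant in Theorem~\ref{thm:main} is far from the
lower bound of Observation~\ref{obs:lower}, and we do not know whether
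arc-connectivity $6t$ suffices. We also do not know whether the factor $q$ can be
removed from Theorem~\ref{thm:link}, which would improve the bound in
Corollary~\ref{cor:weak} to $m+O(t)$.

\end{document}
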